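\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Time of validity of the hydrodynamic limit]{The time of validity of the hydrodynamic limit for branching Brownian motion with decay of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Addario-Berry, Berestycki and Penington proved that a branching Brownian motion with decay of mass, started from particles of mass at most $m$, stays within $O(m^{1/4})$ of a solution of the non-local Fisher-KPP equation during a fixed time interval. We find the true size of the error and the length of time for which the approximation lasts.

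Let $L=\log(1/m)$. Under their hypotheses, the error is $O(m^{3/8}L^{1/2})$ at bounded times $t\ge m$, and the approximation holds up to times of order $L$. Both orders are optimal. For initial configurations with bounded support and macroscopic mass, we follow the system up to times $o(L^3/\log L)$. For every interaction range, its front lags behind that of the equation by an explicit function of $t/L^2$, given by the law of the maximum of a Brownian excursion. For interaction range at most $1$, the whole mass density is uniformly close to the shifted solution. In that case the hydrodynamic limit holds uniformly on $[1,T]$ if and only if $T=o(L^2)$.
\end{abstract}

\section{Introduction and main results}

\subsection{The non-local Fisher-KPP equation}
Let $\mu>0$, $r=\mu^{1/2}$ and $\phi_\mu=(2r)^{-1}\mathbf 1_{[-r,r]}$. This paper is about the equation
\begin{equation}\label{pde}
\partial_t u=\tfrac12\partial_x^2u+u(1-\phi_\mu*u),\qquad t>0,\ x\in\R,
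\end{equation}
and a particle system which approximates it. We allow any finite measure $\nu_0$ as the initial condition. With $V=\phi_\mu*u$ and $B$ a Brownian motion, the solution is defined by the Feynman-Kac formula
\begin{equation}\label{FK}
\int f(x)u(t,x)\,dx=e^t\int \E_x\Big[f(B_t)e^{-\int_0^tV(s,B_s)ds}\Big]\nu_0(dx).
\end{equation}
Picard iteration for $V$ in the supremum norm gives existence and uniqueness, and $u$ is classical for $t>0$. The following facts provide the background.
\begin{itemize}
\item \emph{Front location.} Localised initial conditions spread at speed $\sqrt2$ \cite{HR}, with Bramson's logarithmic delay \cite{Pen}. The front position is determined up to $O(1)$ in \cite{BHR}.
\item \emph{Behind the front.} By \cite[Theorems 1.2 and 1.3]{ABP}, $u$ tends to $1$ behind the front when $\mu\le10^{-9}/4$. For $\mu$ larger than about $42$, the state $1$ is linearly unstable \cite{NBLM}.
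\end{itemize}

To compare the particle system with $u$, we need the front of $u$ up to $o(1)$. Throughout, $\lambda=\sqrt2$, and $\mathcal C_C$ is the set of measures supported in $[-C,C]$ with total mass in $[1/C,C]$. For $\nu_0\in\mathcal C_C$ put
\begin{equation}\label{xi}
Z=\lim_{t\to\infty}\int ye^{\lambda y}u(t,\lambda t+y)\,dy,\qquad
\xi(t)=\lambda t-\frac{3}{2\lambda}\log t+\frac1\lambda\log\big(\sqrt{2/\pi}\,Z\big).
\end{equation}
Lemma \ref{lem:Z} shows that $Z$ exists and is positive.

\begin{prop}[The front of the solution]\label{prop:pde}
The following hold uniformly in $\nu_0\in\mathcal C_C$.

\emph{(a)} For every $\mu>0$ there is $K_*=K_*(\mu)$ such that, for each $y_1>0$ and all large $t$,
\[
|e^{\lambda y}u(t,\xi(t)+y)-y|\le K_*\qquad\text{for all }y\in[0,y_1].
\]

\emph{(b)} If $\mu\le1$, then \eqref{pde} has a travelling wave $U(x-\lambda t)$ with $U(-\infty)=1$ and $U(\infty)=0$ such that $\sup_{x\ge0}|u(t,x)-U(x-\xi(t))|\to0$ as $t\to\infty$.
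\end{prop}

\subsection{Branching Brownian motion with decay of mass}
The model is due to Addario-Berry and Penington \cite{AP}, and we use the normalisation of \cite{ABP}. Start a binary branching Brownian motion (BBM) of rate $1$ from $k$ particles with positions $x_i$ and masses $m_i>0$. Let $X_i(t)$ and $M_i(t)$, $i\le N(t)$, be the positions and masses at time $t$. Each child inherits the full mass of its parent, and between branching events
\[
\frac{d}{dt}M_i(t)=-\zeta(t,X_i(t))M_i(t),\qquad \zeta(t,x)=\frac1{2r}\sum_{j:\,0<|X_j(t)-x|<r}M_j(t).
\]
Write $\nu_t=\sum_iM_i(t)\delta_{X_i(t)}$ and $z_\delta(t,x)=(2\delta)^{-1}\nu_t((x-\delta,x+\delta))$. For a small parameter $m$, set
\[
L=\log(1/m),\qquad \delta=m^{1/4}.
\]
Let $u$ solve \eqref{pde} from $\nu_0$, and let $u^\flat$ solve it from $z_\delta(0,\cdot)$.

The hydrodynamic limit of Addario-Berry, Berestycki and Penington \cite[Theorem 1.5]{ABP} assumes, for a constant $C\ge2$, that
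\begin{gather}
m_i\le m,\qquad |x_i|\le m^{-C},\qquad k\le e^{Cm^{-2}},\tag{H1}\label{H1}\\
\textstyle\sup_x z_{m^{1/2}}(0,x)\le C.\tag{H2}\label{H2}
\end{gather}
It states that for fixed $T$ and $n$, we have $\sup_{t\le T,\,x}|z_\delta-u^\flat|=O(m^{1/4})$ with probability $1-O(m^n)$. Those authors also point out that the approximation must eventually fail. Indeed, the front of the particle system lags behind $\sqrt2t$ by order $t^{1/3}$ at arbitrarily large times \cite{AP}. They do not determine when it fails.

Our first theorem gives the optimal error, in all windows at once. Write $\|\rho\|$ for the supremum of $\rho(I)$ over open intervals $I$ of length $1$. We need only
\begin{equation}
m_i\le m,\qquad |x_i|\le m^{-C},\qquad \|\nu_0\|\le C.\tag{H3}\label{H3}
\end{equation}
After enlarging $C$, this follows from \eqref{H1} and \eqref{H2}.

\begin{thm}[Optimal error in the hydrodynamic limit]\label{thm:short}
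For $\mu>0$, $C\ge2$ and $n\in\mathbb N$ there is $K$ such that the following holds for small $m$. Under \eqref{H3}, with probability at least $1-m^n$,
\begin{equation}\label{short}
\Big|\nu_t(I)-\int_Iu(t,x)\,dx\Big|\le Ke^{3t}\Big(\Big(mL\int_Iu(t,x)\,dx\Big)^{1/2}+mL\Big)
\end{equation}
for all $t\in[m^n,L/8]$ and all intervals $I$ of length at most $1$.

If \eqref{H1} and \eqref{H2} hold and $T$ is fixed, then for some $K'=K'(\mu,C,n,T)$, with the same probability,
\begin{equation}\label{38}
\sup_{m\le t\le T}\ \sup_x|z_\delta(t,x)-u^\flat(t,x)|\le K'm^{3/8}L^{1/2}.
\end{equation}
\end{thm}

Neither the order of the error nor the order of the time can be improved. Below, \emph{with high probability} means with probability tending to $1$ as $m\to0$.

\begin{prop}[Sharpness]\label{prop:sharp}
Let $\mu>0$.

\emph{(a)} Let $m=1/k$, $x_i=i/k$ and $m_i=m$. There is $\epsilon>0$ such that, with high probability, $\sup_x|z_\delta-u^\flat|\ge\epsilon m^{3/8}L^{1/2}$ at time $m^{1/2}$.

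\emph{(b)} Start from one particle of mass $m$ at $0$. At some time $t_*\sim L$, we have $|z_\delta(t_*,0)-u(t_*,0)|\ge1/40$ with probability at least $1/30$, for small $m$.
\end{prop}

The example in (b) fails early because its total mass is microscopic. Our main result concerns macroscopic, localised configurations:
\begin{equation}
m_i\le m,\qquad k\le C/m,\qquad \nu_0\in\mathcal C_C.\tag{H4}\label{H4}
\end{equation}
For $s>0$, let $\Theta(s)$ be the probability that a standard Brownian excursion stays below $(2s)^{-1/2}$. By \cite{Chung},
\begin{equation}\label{theta}
\Theta(s)=\sum_{n\in\mathbb Z}\Big(1-\frac{2n^2}s\Big)e^{-n^2/s}=4\pi^{5/2}s^{3/2}\sum_{n\ge1}n^2e^{-\pi^2n^2s}.
\end{equation}
Set $\Delta(s)=-\lambda^{-1}\log\Theta(s)$. Then $\Delta(s)>0$, and $\Delta(s)\to0$ as $s\to0$.

\begin{thm}[Long-time hydrodynamic limit]\label{thm:long}
Assume \eqref{H4}, let $T=T_m=o(L^3/\log L)$, and put $\xi_m(t)=\xi(t)-\Delta(t/L^2)$.

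\emph{(a)} Let $\mu>0$ be arbitrary. There is $K_*=K_*(\mu)$ such that for each $y_1>0$, with high probability,
\[
|e^{\lambda y}z_\delta(t,\xi_m(t)+y)-y|\le K_*\qquad\text{for all }t\in[L,T],\ y\in[0,y_1].
\]
For each $\epsilon>0$ there is also $y_\epsilon$ such that, with high probability, $z_\delta(t,x)\le\epsilon$ for all $t\in[L,T]$ and $x\ge\xi_m(t)+y_\epsilon$.

\emph{(b)} If $\mu\le1$, then, with $\operatorname{sgn}0=1$,
\[
\sup_{1\le t\le T}\ \sup_{x\in\R}\big|z_\delta(t,x)-u\big(t,x+\Delta(t/L^2)\operatorname{sgn}x\big)\big|\to0\quad\text{in probability.}
\]
\end{thm}

This determines the time of validity of the hydrodynamic limit.

\begin{cor}[The limit lasts exactly until time $o(L^2)$]\label{cor}
Assume \eqref{H4}. If $\mu\le1$ and $T=o(L^2)$, then $\sup_{1\le t\le T,\,x}|z_\delta-u|\to0$ in probability. Conversely, for every $\mu>0$ and $s>0$ there is $\epsilon>0$ such that $\sup_x|z_\delta(sL^2,x)-u(sL^2,x)|\ge\epsilon$ with high probability.
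\end{cor}
\begin{proof}
The first claim follows from Theorem \ref{thm:long}(b), because $\partial_xu$ is bounded for $t\ge1$ (Lemma \ref{lem:bound}). For the second, take $t=sL^2$ and $x=\xi(t)+y$. With high probability,
\[
u(t,x)\ge(y-K_*)e^{-\lambda y},\qquad z_\delta(t,x)\le\Theta(s)(y+\Delta(s)+K_*)e^{-\lambda y}.
\]
Since $\Theta(s)<1$, a large fixed $y$ gives the claim.
\end{proof}

By \eqref{theta}, for $L^2\le t\le T$ the front of the particle system is at
\[
\xi_m(t)=\Big(\sqrt2-\frac{\pi^2}{\sqrt2L^2}\Big)t-\frac3{\sqrt2}\log L+O(1).
\]
So Theorem \ref{thm:long} describes the passage from Bramson's delay to the speed predicted by Brunet and Derrida \cite{BD} for a front with a cutoff. Their picture, in which the leading edge solves a heat equation on a strip, guides our proof. Their speed correction was proved for other models in \cite{BG,MMQ}. Maillard \cite{Mai} described the $N$-BBM on the time scale $\log^3N$, starting from its metastable profile. We borrow the sine functionals and the splitting of particles at a second barrier from \cite{BBS,Mai}. Two features distinguish the present model: it has no comparison principle, and competition never removes a particle, so very light particles can travel past the cutoff. For quantitative limits of other competing branching systems on bounded time intervals see \cite{FM}, and for a shape theorem see \cite{MP}.

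\begin{rmk}
Theorem \ref{thm:long}(b) and the first half of Corollary \ref{cor} are proved only for $\mu\le1$. Up to a normalisation of the masses, this includes the original model of \cite{AP}. The restriction enters only through Lemma \ref{lem:liouville}. We expect the same conclusions whenever the state $1$ is linearly stable, but we have not proved this. At times of order $L^3/\log L$, a further correction to $\Delta$ is expected by analogy with \cite{Mai}.
\end{rmk}

\subsection{Structure of the article}
Section \ref{sec:pde} is deterministic. It proves Proposition \ref{prop:pde}, together with a criterion which recovers a front from its leading edge. Section \ref{sec:short} proves Theorem \ref{thm:short} and Proposition \ref{prop:sharp}. Section \ref{sec:long} checks the criterion for the particle system, which gives Theorem \ref{thm:long}.

The letter $K$ denotes constants which depend on $\mu$, $C$ and $n$ and may change from line to line. We write $\la\rho,f\ra=\int f\,d\rho$. The kernel of $\frac12\partial^2$ on $\R$ is $p_t$, and its Dirichlet kernel on an interval $J$ is $G^J_t$.

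\section{Proof of Proposition \ref{prop:pde}}\label{sec:pde}

\subsection{Bounds and uniqueness of ancient solutions}
As in \cite{HR}, we bound $u$ through its local averages.

\begin{lem}\label{lem:bound}
Every solution satisfies $V(t,x)\le2/(1-e^{-t})$. There is $M_*=M_*(\mu)$ such that $u+|\partial_xu|\le M_*$ for $t\ge1$. If $\|\nu_0\|\le C$, then $\|u(t)\|+V(t,x)\le K$ for all $t>0$.
\end{lem}
\begin{proof}
Let $u_-$ and $u_+$ be the integrals of $u$ over $[x-r,x]$ and $[x,x+r]$. Two points in the same one of these intervals are within distance $r$, so
\[
\phi_\mu*(uV)\ge(u_-^2+u_+^2)/(4r^2)\ge V^2/2 .
\]
Hence $\partial_tV\le\frac12\partial_x^2V+V-V^2/2$, and comparison with the logistic equation gives the first claim. The others follow from $u(t)\le e^sp_s*u(t-s)$ and interior parabolic estimates.
\end{proof}

An \emph{ancient solution} is a bounded non-negative solution $w$ of \eqref{pde} on $(-\infty,0]\times\R$. The proof above gives $\phi_\mu*w\le2$. By Lemma \ref{lem:bound}, translates of solutions by times tending to infinity converge locally uniformly, along subsequences, to ancient solutions. Let $\mathcal F$ be the set of ancient solutions with
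\begin{equation}\label{tail}
\sup_{s\le0,\ y\ge0}|e^{\lambda y}w(s,\lambda s+y)-y|<\infty .
\end{equation}

\begin{lem}\label{lem:liouville}
Let $\mu\le1$.

\emph{(a)} An ancient solution with $\inf w>0$ is identically $1$.

\emph{(b)} The set $\mathcal F$ has at most one element.
\end{lem}
\begin{proof}
We use an energy estimate; related estimates for steady states and waves appear in \cite{BNPR}. Let $\omega(s,\cdot)=p_{-s}*\omega_0$, where $\omega_0(y)=\frac1{20}e^{-|y|/10}$. Then $\omega$ solves the backward heat equation, and $\omega(s,y')\le e^{1/10}\omega(s,y)$ for $|y-y'|\le1$.

For a function $h$ put $Q_h(y)=\int\phi_\mu(z)(h(y-z)-h(y))^2dz$. The Poincar\'e inequality on $[0,r]$ with one end fixed gives $Q_h\le4\pi^{-2}\phi_\mu*(h'^2)$. So for any $w\ge0$ with $\phi_\mu*w\le2$,
\begin{equation}\label{poinc}
\int\omega wQ_h\le\frac{8e^{1/10}}{\pi^2}\int\omega h'^2\le\frac9{10}\int\omega h'^2 .
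\end{equation}
In both parts we set $\mathcal E(s)=\int\omega h^2$ for a bounded $h$ and show that $\mathcal E(0)=0$. Translation in time then finishes the proof.

(a) Take $h=w-1$, so that $\partial_sh=\frac12h''-w\,\phi_\mu*h$. Since $2h\,\phi_\mu*h\ge h^2-Q_h$, \eqref{poinc} gives $\mathcal E'\le-(\inf w)\mathcal E$. As $\mathcal E$ is bounded on $(-\infty,0]$, we get $\mathcal E(0)=0$.

(b) Take $w_1,w_2\in\mathcal F$, written in the coordinate $y=x-\lambda s$. Let $\bar w=(w_1+w_2)/2$ and $h=e^{\lambda y}(w_1-w_2)$. Then $h$ is bounded, $|h|\le Ke^{\lambda y}$, and
\[
\partial_sh=\tfrac12h''-(\phi_\mu*\bar w)h-\bar w\int\phi_\mu(z)e^{\lambda z}h(y-z)\,dz .
\]
Moving the first convolution onto $\omega h^2$ and using $e^{-1/10}\ge\frac12$, we find
\[
\mathcal E'\le-\int\omega h'^2-\int\omega\bar w\int\phi_\mu(z)\big[h(y-z)^2+2e^{\lambda z}h(y)h(y-z)\big]dz\,dy .
\]
For real $\alpha$ and $\beta$,
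\[
\beta^2+2e^{\lambda z}\alpha\beta+(\beta-\alpha)^2\ge\alpha^2\big(1-\tfrac12(e^{\lambda z}-1)^2\big).
\]
Since $r\le1$,
\[
\int\phi_\mu(z)(e^{\lambda z}-1)^2dz\le\frac{\sinh2\sqrt2}{2\sqrt2}-1<2 .
\]
Thus the inner integral in the bound for $\mathcal E'$ is at least $-Q_h(y)$. By \eqref{poinc}, $\mathcal E'\le-\frac1{10}\int\omega h'^2$.

It follows that $\int\omega h'^2$ is integrable in time. So there are $\tau_n\to\infty$ such that $\tau_n\int\omega h'^2\to0$ at the times $-\tau_n$. Fix $\beta>0$. On $|y|\le\beta\sqrt{\tau_n}$ we have $\omega\ge\epsilon_\beta/\sqrt{\tau_n}$ for some $\epsilon_\beta>0$. By Cauchy-Schwarz, the oscillation of $h$ on this interval tends to $0$. Also $h\to0$ at its left endpoint. Hence
\[
\limsup_n\mathcal E(-\tau_n)\le\|h\|_\infty^2\,\Pb_0(|B_1|>\beta).
\]
Let $\beta\to\infty$. Since $\mathcal E$ is non-increasing, $\mathcal E(0)=0$.
\end{proof}

\subsection{From the leading edge to the front}
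The next result will be applied both to $u$ and to the particle system. The strategy of matching a Dirichlet heat flow to the front comes from \cite{HNRR,NRR}.

Fix a smooth even probability density $g$, supported in $[-1,1]$ and positive on $[-\frac12,\frac12]$, and let $g_y=g(\cdot-y)$. Let $L\to\infty$, $R=L^{1/10}$, $\delta=e^{-L/4}$ and $T\in[L^2,L^3]$. Let $c\in(0,\lambda]$ satisfy $\gamma:=1-c^2/2=O(L^{-2})$. Let $A$ be a positive function on $[L^{3/4},T]$ with $\log A=O(\log L)$ and $(\log A)'=O(L^{-3/4})$. Put
\[
\eta(t)=ct+c^{-1}\log A(t).
\]

\begin{prop}\label{prop:match}
Let $(\nu_t)_{t\le T}$ be finite measures depending on $L$. Define $z_\delta$ from them as before, and let $v_t(dy)=e^{cy}\nu_t(ct+dy)$. Suppose that:
\begin{itemize}
\item[(i)] for each integer $j\in[0,T]$ there is a solution $u^j$ of \eqref{pde}, started at time $j$, with $|\nu_t(I)-\int_Iu^j(t)|\le e^{-2L/5}$ for all $t\in[j+1,j+L^{9/10}]$ and all intervals with $|I|\le1$;
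\item[(ii)] $v_t(\R)\le e^{R/2}$ for $t\le T$;
\item[(iii)] uniformly in $t\in[L^{3/4},T]$,
\[
\la v_t,g_R\ra\ge(1-o(1))RA(t),\qquad \la v_t,g_{2R}\ra\le(1+o(1))2RA(t).
\]
\end{itemize}
Then the following hold.

\emph{(a)} There is $K_*(\mu)$ such that, for each $y_1$ and large $L$, $|e^{\lambda y}z_\delta(t,\eta(t)+y)-y|\le K_*$ for all $t\in[2L^{3/4},T]$ and $y\in[0,y_1]$. For the same times, $z_\delta(t,x)\to0$ whenever $x-\eta(t)\to\infty$.

\emph{(b)} If $\mu\le1$, then $\mathcal F$ consists of a travelling wave $U(x-\lambda s)$ with $U(-\infty)=1$, and
\[
\sup_{L^{4/5}\le t\le T}\ \sup_{x\ge0}|z_\delta(t,x)-U(x-\eta(t))|\to0 .
\]
\end{prop}

\begin{proof}
Constants in this proof depend only on $\mu$. It suffices to argue along an arbitrary sequence of values of $L$ and times $t\in[2L^{3/4},T]$. Let $j=\lfloor t-R^4\rfloor-1$ and
\[
w_L(s,x)=u^j(t+s,\eta(t)+x),\qquad -R^4\le s\le0 .
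\]
By (i) and Lemma \ref{lem:bound}, $w_L\le M_*$, and $z_\delta(t,\eta(t)+x)=w_L(0,x)+o(1)$ uniformly in $x$.

\emph{Step 1: near the front.} Put
\[
q(s,y)=e^{-\gamma s}\int g_y(y')e^{cy'}w_L(s,cs+y')\,dy'.
\]
Then $q\le Ke^{cy}$ and $\partial_sq=\frac12\partial_y^2q-\kappa$, where
\[
0\le\kappa(s,y)\le q(s,y)\sup_{|y'-y|\le1}\phi_\mu*w_L(s,cs+y').
\]
Let $R_i=iR-c^{-1}\log A(t)\sim iR$ for $i=1,2$. We have $\gamma R^4\to0$ and $A(t+s)/A(t)\to1$. So (i) and (iii) give, uniformly in $s$,
\[
q(s,R_1)\ge(1-o(1))R_1,\qquad q(s,R_2)\le(1+o(1))R_2 .
\]
Apply the maximum principle on $[0,R_2]$. At time $-R^4$ we have $q\le Ke^{3R}$ there. In time $R^4/3$, the Dirichlet heat flow reduces this by a factor $Ke^{-R^2/3}$. Hence
\begin{equation}\label{qup}
q(s,y)\le(1+o(1))y+K\qquad\text{for }s\ge-2R^4/3,\ y\in[0,R_2].
\end{equation}
For these $s$ and for $y\in[0,R_1]$, it follows that $\kappa\le K(1+y)^2e^{-cy}\le K_1e^{-y}$. Comparison on $[0,R_1]$ with the stationary subsolution $(1-o(1))y-2K_1(1-e^{-y})$ now gives
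\[
q(s,y)\ge(1-o(1))y-K\qquad\text{for }s\ge-R^4/3,\ y\in[0,R_1].
\]

Let $w$ be a subsequential limit of $w_L$, and let $\tilde v(s,y)=e^{\lambda y}w(s,\lambda s+y)$. We have shown that $|g*\tilde v-y|\le K$ for $y\ge0$. Since $\tilde v(s)\le p_1*\tilde v(s-1)$, also $\tilde v\le K(1+|y|)$. So for $y\ge0$, $\tilde v$ solves the heat equation with a source bounded by $Ke^{-y}$. The interior gradient estimate on cylinders of radius $y/2$ gives $|\partial_y\tilde v|\le K$ for large $y$, and Lemma \ref{lem:bound} gives it for the remaining $y$. Therefore $w\in\mathcal F$, and the supremum in \eqref{tail} is at most $K$. This proves the first claim of (a).

\emph{Step 2: ahead of the front.} Suppose $x-\eta(t)\to\infty$. Then $\int_{x-1}^{x+1}u^j(t)\to0$. This follows from \eqref{qup} when $x-\eta(t)\le R$, and from (i) and (ii) otherwise. As $u^j(t)$ is Lipschitz, $z_\delta(t,x)\to0$.

\emph{Step 3: behind the front.} We quote \cite[Lemma 5.3]{ABP}, which rests on \cite{Pen}. It gives $\epsilon^*>0$ such that for each $\epsilon'\in(0,\epsilon^*]$ there is $s^*$ with the following property. If a solution has initial condition bounded by $M_*$, and is at least $\epsilon'$ at $(t',x')$ with $t'\ge1$, then it is at least $6\epsilon^*$ at $(t'+s,x'')$ whenever $s\ge s^*$ and $|x''-x'|\le s$.

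Write $I_x=(x-1,x+1)$. By (a) there are $\epsilon\in(0,\epsilon^*]$ and $y_0$ such that
\begin{equation}\label{seed}
\nu_{t'}(I_{\eta(t')+y_0})\ge\epsilon\qquad\text{for all }t'\in[2L^{3/4},T].
\end{equation}
Take $s^*\ge4$ for $\epsilon'=\epsilon/3$, and apply the quoted lemma to $u^{\lfloor t'\rfloor-2}$ from time $\lfloor t'\rfloor-1$. By (i), for $s\in[s^*,2s^*]$,
\begin{equation}\label{spread}
\nu_{t'}(I_{x'})\ge\epsilon\ \text{ and }\ |x''-x'|\le s/2\quad\Longrightarrow\quad\nu_{t'+s}(I_{x''})\ge\epsilon .
\end{equation}
By iteration, \eqref{spread} holds for all $s\in[s^*,T-t']$.

Now let $t\ge L^{4/5}$, $x\ge0$ and $x-\eta(t)\to-\infty$. Fix $s\le0$ and $y\in\R$. Since $\eta'=\lambda+o(1)$, there are two cases. Either $x+y=\eta(t')+y_0$ for some $t'\ge2L^{3/4}$ with $t-t'\to\infty$, or $x+y$ is within $3L^{3/4}$ of $\eta(2L^{3/4})+y_0$. In both cases \eqref{seed} and \eqref{spread} give $\nu_{t+s}(I_{x+y})\ge\epsilon$ for large $L$.

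So any subsequential limit $w$ of $u^j(t+\cdot,x+\cdot)$ has integral at least $\epsilon$ over every $I_y$, at every time. Since $w(s)\ge e^{-1}p_1*w(s-1)$, we get $\inf w>0$. If $\mu\le1$, Lemma \ref{lem:liouville}(a) gives $z_\delta(t,x)\to1$.

\emph{Step 4.} Let $\mu\le1$. By Step 1 and Lemma \ref{lem:liouville}(b), $\mathcal F$ has exactly one element. The set $\mathcal F$ is preserved by $w\mapsto w(\cdot-h,\cdot-\lambda h)$ for $h>0$, so this element is a wave $U(x-\lambda s)$. Hence $w_L(0,\cdot)\to U$ locally uniformly. Letting $x-\eta(t)\to-\infty$ slowly in Step 3 shows that $U(-\infty)=1$. Steps 1--3 cover the three possible behaviours of $x-\eta(t)$ along a subsequence, which proves (b).
\end{proof}

\subsection{The leading edge of the solution}
Let $\nu_0\in\mathcal C_C$ and $v(t,y)=e^{\lambda y}u(t,\lambda t+y)$. In this coordinate, $\partial_tv=\frac12\partial_y^2v-Vv$. Thus $\int v\,dy\le K$ and $V\le K\min(1,e^{-\lambda y})$.

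\begin{lem}\label{lem:Z}
The limit $Z$ in \eqref{xi} exists, and $1/K\le Z\le K$. Let $t_1=L^{1/2}$. As $L\to\infty$, uniformly in $\nu_0\in\mathcal C_C$ and $|\alpha|\le3(\log L)^2$,
\begin{equation}\label{moment}
\int_\alpha^{L^{1/3}}(y-\alpha)v(t_1,y)\,dy=Z+o(1),\qquad\int_{L^{1/3}}^\infty yv(t_1,y)\,dy\le e^{-L^{1/6}/3}.
\end{equation}
\end{lem}
\begin{proof}
For $t\ge2$ put $d=C+3+3\log t$. Then $v(s,-d)\le Ke^{-\lambda d}\le Kt^{-4}$ for all $s\le t$. So for $y\ge-d$,
\[
v(t,y)\le Kt^{-4}\,\Pb_y\big(\min_{s\le t}B_s\le-d\big)+K\int G_t^{(-d,\infty)}(y',y)\,\nu_0(dy').
\]
The last integral is at most $Kd(y+d)t^{-3/2}$, and its integral in $y$ is at most $Kd\,t^{-1/2}$. For $y\le-d$ we have $v\le M_*e^{\lambda y}$. Hence
\[
\int v\,dy\le Kt^{-1/2}\log t,\qquad\int|y|\min(1,e^{-\lambda y})v\,dy\le Kt^{-3/2}\log^4t .
\]
Since $\frac d{dt}\int yv\,dy=-\int yVv\,dy$, both $\int yv\,dy$ and $\int_0^\infty yv\,dy$ converge uniformly to some $Z\le K$. Together with $v(t_1)\le Kp_{t_1}*\nu_0$, these bounds give \eqref{moment}.

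For the lower bound, let $\tau$ be the first time $s$ at which $B_s\le\log(1+s)$, and let $\tau_0\ge\tau$ be the hitting time of $0$. By optional stopping and Brownian scaling,
\[
\E_x[B_t;\tau>t]\ge x-\E_x\log(1+\tau_0)\ge x-2\log(1+x)-K .
\]
This is at least $1$ for $x\ge x_0$, a constant. On $\{\tau>t\}$, the integral of $V$ along $B$ is at most $K\int_0^\infty(1+s)^{-\lambda}ds$. Also $v(1,\cdot)\ge1/K$ on $[x_0,x_0+1]$. The Feynman-Kac formula from time $1$ therefore gives $\int_0^\infty yv(1+t,y)\,dy\ge1/K$ for all $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pde}]
We apply Proposition \ref{prop:match} with $\nu_t=u(t,x)dx$, $u^j=u$, $T=L^2$, $c=\lambda$ and $A(t)=\sqrt{2/\pi}\,Zt^{-3/2}$, so that $\eta=\xi$. Conditions (i) and (ii) are immediate.

Let $a=(\log L)^2$ and $\tau=t-t_1$. For $y\ge a$, the maximum principle gives
\[
e^{-KTe^{-\lambda a}}\int G^{(a,\infty)}_\tau(y',y)v(t_1,y')\,dy'\le v(t,y)\le M_*e^{-\lambda a}+\int G^{(-a,\infty)}_\tau(y',y)v(t_1,y')\,dy'.
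\]
If $y-\alpha$ and $y'-\alpha$ are $o(\sqrt\tau)$, then $G_\tau^{(\alpha,\infty)}(y',y)\sim\sqrt{2/\pi}\,\tau^{-3/2}(y-\alpha)(y'-\alpha)$. Since $t\ge L^{3/4}$, (iii) follows from \eqref{moment}. Finally $z_\delta=u+o(1)$, and we may take $L=t$.
\end{proof}

\section{Proofs of Theorem \ref{thm:short} and Proposition \ref{prop:sharp}}\label{sec:short}

Following \cite{ABP}, we replace $\zeta$ by the deterministic potential $V$. Let $\tilde M_i(t)$ be the initial mass of the ancestor of particle $i$, multiplied by $\exp(-\int_0^tV)$ along its path. Put $\tilde\nu_t=\sum_i\tilde M_i(t)\delta_{X_i(t)}$ and $u_t(I)=\int_Iu(t,x)\,dx$. By the many-to-one lemma and \eqref{FK}, $\E\tilde\nu_t(I)=u_t(I)$.

The next lemma is an exponential version of \cite[Lemma 3.5]{ABP}. Extend the path of each particle alive at time $t$ by following first children.

\begin{lem}\label{lem:bern}
Let $F$ be a measurable function of paths with values in $[0,1]$. Let $S$ be the sum, over particles alive at time $t$, of $F$ times the initial mass of the ancestor. If $m_i\le m$ for all $i$, then for $x>0$,
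\[
\Pb\big(|S-\E S|>2(me^tx\,\E S)^{1/2}+me^tx\big)\le2e^{-x}.
\]
\end{lem}
\begin{proof}
Write $S=\sum_jS_j$, where $S_j$ is the contribution of the $j$th initial particle. These terms are independent. The number $N_j$ of its descendants is geometric, so $\E N_j^p\le p!\,e^{pt}$. Given the genealogy, each path is Brownian. Hence
\[
\E S_j^p\le m_j^p\,\E N_j^p\ \E_{x_j}F(B)\le p!\,(me^t)^{p-1}\E S_j .
\]
Bernstein's inequality \cite[Theorem 2.10]{BLM} applies with variance factor $2me^t\E S$ and scale $me^t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
Let $t_0=m^{C+n+3}$. We first show that, with probability $1-O(m^{n+1})$,
\begin{equation}\label{aux}
|\tilde\nu_t(I)-u_t(I)|\le K\big(e^{t/2}(mL\,u_t(I))^{1/2}+e^tmL\big)
\end{equation}
for all $t\in[t_0,L/8]$ and $|I|\le1+2r$.

By a first moment bound, outside an event of probability $O(m^{n+1})$, both $\tilde\nu_t$ and $u_t$ give mass at most $m$ to $\{|x|>2m^{-C}\}$ for all $t\le L$. So we may assume that $I\subset[-3m^{-C},3m^{-C}]$.

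Put $\epsilon=m^2t_0$ and $t_j'=t_0+j\epsilon^3$, and let $t\in[t_j',t'_{j+1}]$. Choose intervals $I^-\subset I\subset I^+$ with endpoints in $\epsilon\mathbb Z$ and margins between $\epsilon$ and $2\epsilon$. Here $I^-$ may be empty. Let $O$ be the event that a path oscillates by less than $\epsilon$ during $[t'_j,t'_{j+1}]$. Define
\[
F^+=e^{-\int_0^{t'_j}V}\mathbf 1_{\{B_{t'_j}\in I^+\}\cup O^c},\qquad F^-=e^{-\int_0^{t'_{j+1}}V}\mathbf 1_{\{B_{t'_j}\in I^-\}\cap O}.
\]
Let $S^+$ be the sum of Lemma \ref{lem:bern} for $F^+$ at time $t'_{j+1}$, and $S^-$ the sum for $F^-$ at time $t'_j$. Then $S^-\le\tilde\nu_t(I)\le S^+$. We have $u(t'_j,\cdot)\le Kt_0^{-1/2}$, $V\le K$ and $\Pb(O^c)\le Ke^{-1/(8\epsilon)}$. It follows that $\E S^+-\E S^-\le m$. The number of triples $(j,I^-,I^+)$ is at most $m^{-K}$. Lemma \ref{lem:bern}, with $x$ a large multiple of $L$, gives \eqref{aux}.

Now put
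\[
D(t)=\int_0^t\Big(\sup_x|z_r(s,x)-V(s,x)|+\frac m{2r}\Big)ds .
\]
At almost every time the particles occupy distinct positions, and then $\zeta(s,X_i)=z_r(s,X_i)-M_i/(2r)$. Hence
\begin{equation}\label{mult}
e^{-D(t)}\tilde\nu_t\le\nu_t\le e^{D(t)}\tilde\nu_t .
\end{equation}
By Markov's inequality, with probability $1-O(m^{n+1})$ the total mass is at most $m^{-C-n-2}$ up to time $1$. In that case $D(t_0)\le Km$. While $D\le1/10$ and $t\le L/8$, \eqref{aux} and \eqref{mult} give
\[
D'(t)\le1.1\,\|V(t)\|_\infty D(t)+Ke^{t/2}(mL)^{1/2}.
\]
By Lemma \ref{lem:bound}, $\int_s^t\|V\|_\infty\le2(t-s)+K$. Gronwall's lemma yields $D(t)\le Ke^{3t}(mL)^{1/2}$, which stays below $1/10$ for $t\le L/8$. Since $u_t(I)\le K$, \eqref{short} follows from \eqref{aux} and \eqref{mult}.

Finally, assume \eqref{H1} and \eqref{H2}, and let constants depend on $T$. Then $u\le K$ for $t\ge m/2$. By Duhamel's formula, $|\partial_xu|\le Kt^{-1/2}$ and $|\partial_xV|\le K$ on $[m,T]$. Let $\chi_\delta=(2\delta)^{-1}\mathbf 1_{(-\delta,\delta)}$. On $[m,T]$, \eqref{short} gives $|z_\delta-\chi_\delta*u|\le K(mL/\delta)^{1/2}$.

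The function $\chi_\delta*u$ is bounded and has the same initial value as $u^\flat$. It solves \eqref{pde} up to the error $\chi_\delta*(uV)-(\chi_\delta*u)(\chi_\delta*V)$. This error is a covariance over a window of length $2\delta$. It is therefore at most $K\delta^2t^{-1/2}$ in absolute value for $t\ge m$, and at most $K$ for $t\le m$. By Gronwall's lemma,
\begin{equation}\label{comm}
|\chi_\delta*u-u^\flat|\le Km^{1/2}\qquad\text{for }t\le T.
\end{equation}
This proves \eqref{38}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(a) Let $t=\delta^2$. With high probability the total mass is at most $K$ up to time $1$, so every particle has mass at least $me^{-Kt}$ at time $t$. Follow one line of descent from each initial particle.

Let $I$ be an open window of radius $\delta$ centred in $[\frac14,\frac34]$. Let $n_I$ count the lines which start within $\delta L$ of its centre and lie in $I$ at time $t$. Then $\nu_t(I)\ge me^{-Kt}n_I$ and $u_t(I)\le me^t(\E n_I+1)$. The variable $n_I$ is a sum of independent Bernoulli variables, with mean and variance of order $\delta/m$. By the Berry-Esseen theorem,
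\[
\Pb\big(n_I-\E n_I\ge\tfrac13(L\operatorname{Var}n_I)^{1/2}\big)\ge m^{1/16}.
\]
Windows spaced $3\delta L$ apart give at least $1/(7\delta L)$ independent trials, so with high probability one of them succeeds. For that window, $\nu_t(I)-u_t(I)\ge(mL\delta)^{1/2}/K-K\delta^3$. Divide by $2\delta$ and use \eqref{comm}.

(b) Let $t_*\sim L$ solve $me^{t_*}(2\pi t_*)^{-1/2}=1/10$. We have $V(s,x)\le me^s(2\pi s)^{-1/2}$, so $\int_0^{t_*}\|V\|_\infty\le1/5$ for small $m$. Hence $u(t_*,0)\ge1/20$.

With probability $e^{-3}$ there is no branching before time $3$. Given this event, $\E z_\delta(t_*,0)\le e^{-3}/10$. So $z_\delta(t_*,0)\le1/40$ with conditional probability at least $4/5$. Finally, $\frac45e^{-3}>\frac1{30}$.
\end{proof}

\section{Proof of Theorem \ref{thm:long}}\label{sec:long}

Assume \eqref{H4} and, without loss of generality, $T\ge L^2$. Choose $a=a_m\le(\log L)^2$ such that
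\[
a/\log L\to\infty,\qquad aT/L^3\to0 .
\]
Call a quantity \emph{negligible} if it is $O(L^{-p})$ for every $p$. For example, $e^{-\epsilon a}$ is negligible for each $\epsilon>0$. Set
\[
\ell=L/\lambda,\qquad\gamma=\frac{\pi^2}{2\ell^2},\qquad c=(2-2\gamma)^{1/2},\qquad b=\ell-a .
\]
Note that $e^{-1}\le me^{c\ell}\le1$. Give particle $i$ the coordinate $Y_i=X_i-ct$ and the \emph{weight} $W_i=M_ie^{cY_i}$, so that $v_t=\sum_iW_i\delta_{Y_i}$. Put
\[
A(t)=\sqrt{2/\pi}\,Zt^{-3/2}e^{\gamma t}\Theta(t/L^2).
\]
By \eqref{theta}, $A(t)$ is of order $\min(t,L^2)^{-3/2}$, and it meets the requirements of Proposition \ref{prop:match}. Since $c+\gamma/c=\lambda+O(L^{-4})$,
\begin{equation}\label{eta}
\eta(t)=\xi_m(t)+o(1)\qquad\text{uniformly on }[L^{3/4},T].
\end{equation}
The next three results supply the hypotheses of Proposition \ref{prop:match}.

\begin{lem}\label{lem:restart}
There is $K_0$ such that, with high probability, $\|\nu_t\|\le K_0$ for all $t\le T$, and condition \emph{(i)} holds with $u^j$ the solution started from $\nu_j$.
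\end{lem}

Call a particle \emph{$h$-heavy} if its mass is at least $me^{-h}$. All ancestors of an $h$-heavy particle are $h$-heavy.

\begin{lem}\label{lem:light}
With high probability the following hold for all $t\le T$. Every $a$-heavy particle has $Y_i<\ell+2a$. The other particles have total weight at most $e^{-a/2}$. Also $v_t(\R)\le e^{a/4}$.
\end{lem}

\begin{prop}\label{prop:edge}
With high probability, condition \emph{(iii)} holds with a deterministic $o(1)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:long}]
By these results, Proposition \ref{prop:match} applies on events of probability tending to $1$. Its part (a) and \eqref{eta} give Theorem \ref{thm:long}(a), after increasing $K_*$. The $o(1)$ in \eqref{eta} is harmless, because $z_\delta$ is within $o(1)$ of a function with Lipschitz constant $M_*$.

Let $\mu\le1$. For $t\in[L^{4/5},T]$ and $x\ge0$, Propositions \ref{prop:match}(b) and \ref{prop:pde}(b) show that both $z_\delta(t,x)$ and $u(t,x+\Delta(t/L^2))$ equal $U(x-\xi_m(t))+o(1)$. Reflection gives the case $x<0$. For $t\in[1,L^{4/5}]$, use Lemma \ref{lem:restart} with $j=0$, together with $\Delta(t/L^2)\to0$.
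\end{proof}

\subsection{Proofs of Lemmas \ref{lem:restart} and \ref{lem:light}}

\begin{proof}[Proof of Lemma \ref{lem:restart}]
By a first moment bound, with high probability no particle leaves $[-1/m,1/m]$ before time $T$. By Chebyshev's inequality, with high probability $mN(1)\le C(e+1)$, which bounds the total mass up to time $1$.

Apply Theorem \ref{thm:short} at the times $j=0,1,\dots,\lfloor T\rfloor$ in turn, with $n=1$ and with $C'=\max(C,M_*+2)$ in place of $C$. If $\|\nu_j\|\le C'$, then (i) holds for this $j$ with conditional probability at least $1-m$. In that case Lemma \ref{lem:bound} gives $\|\nu_t\|\le M_*+1$ on $[j+1,j+2]$, so the induction continues. The total failure probability is $O(mL^3)$.
\end{proof}

Let $\sigma_0$ be the first time at which $\|\nu_t\|>K_0$, capped at $T$. For $t\le\sigma_0$ we have $\|\nu_t\|\le K_0+1$, and so
\begin{equation}\label{left}
\zeta\le K,\qquad v_t((-\infty,-y])\le Ke^{-cy}\quad\text{for }y\ge0 .
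\end{equation}
Consider a subpopulation obtained by deleting particles when they reach prescribed levels, and let $v'_s$ be its weighted measure. If $f(s,y)$ is smooth and vanishes at those levels, It\^o's formula gives
\begin{equation}\label{ito}
d\la v'_s,f\ra=\la v'_s,(\partial_s+\tfrac12\partial_y^2+\gamma-\zeta)f\ra\,ds+d\mathcal N_s .
\end{equation}
Here $\zeta$ is evaluated at $(s,cs+y)$. The martingale $\mathcal N$ has predictable bracket growing at rate $\sum_iW_i^2\big((cf+\partial_yf)^2+f^2\big)(s,Y_i)$, with the sum taken over the subpopulation.

\begin{proof}[Proof of Lemma \ref{lem:light}]
For $h\in\{a,2a,4a,\dots\}$, put $J_h=(-2h-1,\ell+2h+1)$ and
\[
\psi_h(y)=\sin\big(\pi(y+2h+1)/|J_h|\big),\qquad y\in\R .
\]
Then $\frac12\psi_h''+\gamma\psi_h=\gamma_h\psi_h$, where $0\le\gamma_h\le Kh/L^3$. Delete particles at the right end of $J_h$. Give the remaining ones the modified weights $W_i^h=\min(m,e^hM_i)e^{cY_i}$, and let $S^h_t=\sum_iW^h_i\psi_h(Y_i)$.

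Formula \eqref{ito} holds for these weights, with $\zeta$ replaced by a rate in $[0,\zeta]$. By \eqref{left}, up to time $\sigma_0$ their total over $y\le-2h$ is at most $Ke^{h-2ch}\le Ke^{-h}$. Hence
\[
e^{-\gamma_ht}S_t^h+Ke^{-h}(1+T-t),
\]
stopped at $\sigma_0$, is a non-negative supermartingale. Its initial value is at most $K$, since $k\le C/m$. Also $\gamma_hT\le h/20$ for large $L$. The maximal inequality gives $\sup_{t\le\sigma_0}S^h_t\le e^{h/10}$, except with probability $Ke^{-h/20}$. So with high probability $\sigma_0=T$ and this bound holds for all $h$. We work on this event.

On $[-2h,\ell+2h]$ we have $\psi_h\ge2/|J_h|\ge e^{-h/20}$. The first $h$-heavy particle to reach $\ell+2h$ would contribute at least $e^{2ch-1-h/20}$ to $S^h$, which is impossible. So no $h$-heavy particle reaches that level, and none is deleted. It follows that
\[
\sum_{i\ h\text{-heavy}}me^{cY_i}\le e^{h/20}\big(e^{h/10}+Ke^{-h}\big)+Ke^{-h}\le e^{h/5}.
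\]
The particles which are $h$-heavy but not $h/2$-heavy therefore have total weight at most $e^{-h/2+h/5}$. Summing over $h\ge2a$ gives at most $e^{-a/2}$. The case $h=a$ gives the other two claims.
\end{proof}

\subsection{Proof of Proposition \ref{prop:edge}}
Let $\sigma$ be the minimum of $\sigma_0$ and the first time at which $v_t(\R)>e^{a/4}$. With high probability $\sigma=T$. Before $\sigma$ we have \eqref{left}, and also
\begin{equation}\label{right}
\zeta\le Ke^{a/4-ca}\le Ke^{-a}\quad\text{on }\{y\ge a\}.
\end{equation}
Recall that $t_1=L^{1/2}$. At a time $t\ge t_1$, call a particle \emph{good} if its ancestral path in the $y$ coordinate stays below $b$ during $[t_1,t]$, and \emph{bad} otherwise. Call it \emph{inner} if this path stays in $(a,b)$. Write $v^{\rm g}$, $v^{\rm b}$ and $v^{\rm in}$ for the corresponding measures. Inner particles give the lower bound in (iii), good particles give a matching upper bound, and bad particles will be shown not to matter.

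\emph{Step 1: the state at time $t_1$.} With high probability, uniformly in $|\alpha|\le3a$,
\begin{equation}\label{start}
\int_\alpha^{L^{1/3}}(y-\alpha)\,v_{t_1}(dy)=Z+o(1),\qquad v_{t_1}((L^{1/3},\infty))\text{ is negligible.}
\end{equation}
The second claim follows from the many-to-one lemma and Markov's inequality. The first follows from \eqref{moment} and Lemma \ref{lem:restart} with $j=0$. Indeed, the error $m^{2/5}$ is multiplied by at most $Le^{2L^{1/3}}$, and the change of frame has no effect because $\lambda-c=O(L^{-2})$.

\emph{Step 2: the heat kernel.} Let $J=(\alpha,b)$ with $\alpha=\pm a$. Uniformly for $t\in[L^{3/4},T]$ and $y,y'\in(\alpha,L^{1/3}]$,
\begin{equation}\label{kernel}
e^{\gamma(t-t_1)}G^J_{t-t_1}(y',y)=(1+o(1))(y-\alpha)(y'-\alpha)A(t)/Z .
\end{equation}
To see this, note that $G^J_\tau$ vanishes when $y=\alpha$ or $y'=\alpha$. The method of images and \eqref{theta} give
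\[
\partial_y\partial_{y'}G^J_\tau(\alpha,\alpha)=\sqrt{2/\pi}\,\tau^{-3/2}\,\Theta\big(\tau/(2|J|^2)\big).
\]
For $\tau\le L^2$ the third derivatives are $O(\tau^{-2})$, and $L^{1/3}=o(\sqrt\tau)$, so \eqref{kernel} follows. For $\tau\ge L^2$, the sine series gives
\[
G^J_\tau(y',y)=(1+o(1))(y-\alpha)(y'-\alpha)\frac{2\pi^2}{|J|^3}\sum_{n\ge1}n^2e^{-\pi^2n^2\tau/(2|J|^2)} .
\]
Here $|J|=\ell+O(a)$, and we may replace $|J|$ by $\ell$ because $aT/L^3\to0$. The second series in \eqref{theta} now gives \eqref{kernel}.

\emph{Step 3: martingale terms.} Let $F_\tau(y)$ be smooth, with $F$, $\partial_yF$, $\partial_\tau F$ and $\partial_y\partial_\tau F$ bounded by $K$. Let $\mathcal N(t)$ be the martingale term in \eqref{ito} over $[t_1,t\wedge\sigma]$ for the test function $F_{t-s}(y)$. Suppose that only particles with $Y_i\le b$ contribute to it. We claim that $\sup_{t\le T}|\mathcal N(t)|$ is negligible with high probability.

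Write $F_{t-s}=F_0+\int_s^t\partial_\tau F_{t'-s}\,dt'$. By the stochastic Fubini theorem,
\[
\mathcal N(t)=\mathcal N^0(t)+\int_{t_1}^t\mathcal N^1(t')\,dt',
\]
where $\mathcal N^0$ is the martingale for the fixed function $F_0$, and $\mathcal N^1(t')$ is the martingale term up to time $t'$ for $\partial_\tau F_{t'-s}$. Every contributing particle has $W_i\le me^{cb}\le e^{-ca}$. So all these terms have variance at most $KTe^{-ca+a/4}$. By Doob's inequality, $\E\sup_t|\mathcal N(t)|\le KT^{3/2}e^{-a/2}$, which proves the claim.

\emph{Step 4: inner and good particles.} Let $f^-_\tau$ be $e^{\gamma\tau}$ times the Dirichlet heat flow of $g_R$ on $(a,b)$. Define $f^+_\tau$ in the same way from $g_{2R}$ on $(-a,b)$. Extend both to $\R$ by odd reflection. Both intervals have length at most $\ell$, so the $L^2$ norm over a period of each derivative is non-increasing in $\tau$. Hence all the derivatives needed in Step 3 are bounded.

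Apply \eqref{ito} to $v^{\rm in}$ and $f^-_{t-s}$. The $\zeta$ term is negligible by \eqref{right}. Using \eqref{start}, \eqref{kernel} and $A\ge L^{-3}/K$, we get
\[
\la v_t,g_R\ra\ge\la v^{\rm in}_t,g_R\ra=(1+o(1))RA(t).
\]
Next apply \eqref{ito} to $v^{\rm g}$ and $f^+_{t-s}$. On $(-a,b)$ the $\zeta$ term is non-positive. All contributions from $y\le-a$ are negligible by \eqref{left}. Hence
\[
\la v^{\rm g}_t,g_{2R}\ra\le(1+o(1))2RA(t).
\]
Both estimates hold with high probability, uniformly in $t\in[L^{3/4},T]$. It remains to show that
\begin{equation}\label{goal}
\sup_t\la v^{\rm b}_t,g_{2R}\ra=o(RL^{-3})\quad\text{in probability.}
\end{equation}

\emph{Step 5: bad particles carry little weight.} We show that
\begin{equation}\label{bad}
\epsilon_m:=\sup_{t_1\le t\le T}\int_{-a}^{\ell/2}(y+a)\,v^{\rm b}_t(dy)\to0\quad\text{in probability.}
\end{equation}
Use $J_a$ and $\psi_a$ from the proof of Lemma \ref{lem:light}, and put
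\[
\Psi^+=\frac{|J_a|}\pi\psi_a,\qquad\Psi^-(y)=\frac{b-a}\pi\sin\frac{\pi(y-a)}{b-a}.
\]
The function $(d/\pi)\sin(\pi x/d)$ increases with $d\ge x$. Enlarging $(a,b)$ one end at a time shows that $\Psi^+\ge\Psi^-\ge0$ on $(a,b)$. Also $\frac12(\Psi^\pm)''+\gamma\Psi^\pm=\gamma_\pm\Psi^\pm$, where $\gamma_-\le0\le\gamma_+$ and $\gamma_\pm T\to0$.

Let $v^+$ be the measure of the particles whose paths stay below the right end of $J_a$ after time $t_1$. Define
\[
D_t=e^{\gamma_+(T-t)}\la v^+_t,\Psi^+\ra-e^{\gamma_-(T-t)}\la v^{\rm in}_t,\Psi^-\ra .
\]
By \eqref{left}, \eqref{ito} and \eqref{right}, there is a negligible $\theta$ such that $D_t$ has drift at most $\theta$ up to time $\sigma$, and
\[
D_t+\theta\ge\la v_t^+-v^{\rm in}_t,\Psi^+\mathbf 1_{J_a}\ra\ge0 .
\]
Thus $D_t+\theta(1+T-t)$, stopped at $\sigma$, is a non-negative supermartingale. By \eqref{start}, with high probability both terms in $D_{t_1}$ equal $Z+o(1)$. The maximal inequality, applied conditionally at time $t_1$, gives $\sup_tD_t\to0$ in probability.

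Now $\Psi^+\ge(y+a)/2$ on $[-a,\ell/2]$, and no bad particle is inner. By Lemma \ref{lem:light}, the particles not counted by $v^+$ are not $a$-heavy, so their total weight is negligible. This proves \eqref{bad}.

\emph{Step 6: localisation.} Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. Put
\[
F_\tau(y)=f^+_\tau(y)\chi(y/\ell)\chi(\tau/L^2).
\]
This vanishes for $y\ge\ell/2$. Hence \eqref{ito} and Step 3 apply to $v^{\rm b}=v-v^{\rm g}$ with the test function $F_{t-s}$, and the term at time $t_1$ is zero.

The function $H=(-\partial_\tau+\frac12\partial_y^2+\gamma)F$ involves only derivatives of the cutoffs. We use Brownian scaling and the fact that the kernel on $(-a,b)$ vanishes at $-a$. They give the following bounds for $\tau\le L^2/2$:
\begin{itemize}
\item for $y\in[\ell/4,\ell/2]$, $|f_\tau^+|\le KRL^{-2}$ and $|\partial_yf_\tau^+|\le KRL^{-3}$;
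\item for $\tau\ge L^2/4$ and $y\in[-a,\ell/2]$, $|f^+_\tau|\le KR(y+a)L^{-3}$.
\end{itemize}
Therefore, for $y\ge-a$,
\[
|H|\le KRL^{-5}(y+a)\,\mathbf 1_{\{y\le\ell/2,\ \tau\le L^2/2\}}.
\]
On $y\ge-a$ the $\zeta$ term is non-positive, and contributions from $y\le-a$ are negligible by \eqref{left}. So with high probability, for all $t\in[t_1,T]$,
\[
\la v^{\rm b}_t,g_{2R}\ra\le KRL^{-3}\epsilon_m+\text{a negligible term}.
\]
With \eqref{bad}, this gives \eqref{goal} and completes the proof. \qed

\end{document}
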